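\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\CV}{Cov}
\DeclareMathOperator{\ri}{relint}

\begin{document}

\title{Face percolation on stationary tessellations:\\
covariances and Gaussian limits\\ under second moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the intrinsic volumes of the black phase of face percolation on a
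stationary face-to-face tessellation of $\R^d$, observed in a growing convex
window. Last and Ochsenreither computed their asymptotic covariances for
polytopal windows, under a third moment condition and a boundary condition.
We obtain a formula, and a necessary and sufficient condition for the limits
to exist, assuming only weighted second moments. Our moment condition is
necessary for all planar models and for cell percolation on normal
tessellations in every dimension. The earlier formula is false without its
boundary condition; ours has different weights and needs none. We also prove
that the covariance matrix is at least of volume order in every direction,
for every stationary tessellation, and we establish a functional central limit
theorem in the percolation parameter for almost every realization of the
tessellation. No mixing property is used for these results.
\end{abstract}

\section{Introduction}

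Let $X$ be a stationary face-to-face tessellation of $\R^d$, $d\ge2$, and fix
$n\in\{0,\dots,d\}$ and $p\in(0,1)$. In {\em $n$-percolation} each $n$-face of
$X$ is black with probability $p$, independently of the others. A face of smaller
dimension is black if it lies in a black $n$-face, and a face of larger dimension
is black if all its $n$-faces are. The cases $n=d$ and $n=0$ are {\em cell} and
{\em vertex percolation}. The union $Z_p$ of the black faces is observed in
$W_t:=t^{1/d}W$, where the {\em window} $W$ is a convex body of volume one with
the origin in its interior. We are concerned with the fluctuations of the
intrinsic volumes $V_0,\dots,V_d$, and in particular with the limits
\begin{align}\label{sigma}
\sigma_{i,j}(p):=\lim_{t\to\infty}t^{-1}\CV(V_i(Z_p\cap W_t),V_j(Z_p\cap W_t)).
\end{align}

This model was introduced by Last and Ochsenreither \cite{LO}. Their main result,
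\cite[Theorem 5.1]{LO}, evaluates \eqref{sigma} for a polytope $W$ under three
hypotheses. Certain weighted sums over the faces must have asymptotic covariances
\cite[(5.2)]{LO}, the contribution of $\partial W_t$ must be negligible
\cite[(5.3)]{LO}, and the neighbourhood of the typical $n$-face must have finite
mixed moments of order three \cite[(5.4)]{LO}. They verify all three for the
Poisson Voronoi tessellation.

Related work mostly concerns weakly dependent structures. Variances and central
limit theorems for intrinsic volumes on the cubic lattice are in \cite{WW}, and
normal approximation for the face sums of a Poisson Voronoi tessellation is in
\cite[Section 7.2]{LPS}. The general theorems of \cite{BYY,CXY} require fast decay
of correlations. For Boolean models, \cite{HLS} deduces positive definiteness of
the covariance matrix from a chaos expansion, and Section \ref{secpos} uses the
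same idea. General ergodic tessellations are treated in \cite{HSS05}, for sums
of contributions that are generated independently inside the cells. We also
condition on $X$, but here the contributions interact along a graph of unbounded
degree. Central limit theorems for continuum percolation models are the subject
of the thesis \cite{Och}. We have not been able to compare it in detail with our
results, and we claim no priority for the Poisson Voronoi case at a fixed $p$.

Our aim is to find out which of the three hypotheses are really needed.
After the preliminaries of Section \ref{secprel}, Theorem \ref{tcov} shows that the
conditional covariances given $X$ converge under a weighted second moment
condition alone. It follows that \eqref{sigma} exists {\em if and only if} the
corresponding limit exists for explicit sums over the faces of $X$. There is no
boundary condition, and a variant of the moment condition covers all convex
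windows. In Section \ref{secpos} we prove, with no moment condition, that the
covariance matrix never degenerates. Section \ref{secclt} contains the functional
central limit theorem. In Section \ref{secsharp} we show that the moment condition
is necessary in the plane for every $n$, for cell percolation in $\R^3$ or on
normal tessellations, and for vertex percolation on simplicial tessellations.
We do not know whether it is necessary in the remaining cases. We also show there
that the formula of \cite{LO} can fail without the boundary condition.
Section \ref{secpoisson} treats Poisson Voronoi, Delaunay and line tessellations,
with the help of a localization lemma from the Appendix.

\section{Notation and preliminaries}\label{secprel}

\subsection{Palm calculus and limit theorems}

We refer to \cite[Chapter 10]{SW} for tessellations. The cells of $X$ are convex
polytopes, and only finitely many of them meet a bounded set. The letters $F,G,H$
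denote non-empty faces, cells included. Let $X_k$ be the system of $k$-faces and
$s(F)$ the Steiner point of $F$. We assume throughout that $\{s(F):F\in X_k\}$ has
finite intensity $\gamma_k$ for each $k$, and write $\BE_k^0$ for the associated
Palm expectation. We call $X$ {\em normal} if every $k$-face lies in exactly
$d-k+1$ cells. Lebesgue measure is $\lambda$ and the unit ball is $B$. Constants
$c$ and $c_K$ may change from line to line and never depend on $t$.

The random measures below are translation covariant functions of $X$. By the
mass-transport principle, the intensity of a covariant sum of finite measures does
not change if each summand is replaced by an atom of the same mass at a covariantly
chosen point. Let $\cI$ be the $\sigma$-field of translation invariant events of $X$.
If $\xi$ has finite intensity, put $\bar\xi:=\BE[\xi([0,1]^d)\mid\cI]$. The spatial
ergodic theorem \cite[Corollary 10.19]{Ka} states that $t^{-1}\xi(W_t)\to\bar\xi$
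almost surely and in $L^1$. Comparison with $W_{(1\pm\delta)t}$ gives, for each $R>0$,
\begin{align}\label{erg}
t^{-1}\xi(W_t+RB)\to\bar\xi,\qquad t^{-1}\xi(\partial W_t+RB)\to0
\qquad\text{a.s.\ and in }L^1.
\end{align}
We apply this also to signed and matrix-valued measures.

The next lemma is a consequence of \cite[Theorem 2.7]{CS} if $s>0$, and of
Chebyshev's inequality if $s=0$.

\begin{lemma}\label{ldep}
For each $t$ consider $O(t)$ centred random variables with sum $\Sigma_t$. Assume
that their third absolute moments are uniformly bounded and that they have
dependency graphs of uniformly bounded degree. If $t^{-1}\BV\Sigma_t\to s^2$, then
$t^{-1/2}\Sigma_t$ converges in distribution to $N(0,s^2)$.
\end{lemma}

\subsection{Face percolation}

For a face $G$ and for $H\in X_n$ put
\begin{gather*}
S(G):=\{H'\in X_n:H'\subset G\text{ or }G\subset H'\},\qquad r(G):=|S(G)|,\\
\cG(H):=\{G:H\in S(G)\}.
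\end{gather*}
We call $G$ and $G'$ {\em neighbours}, and write $G\sim G'$, if
$S(G)\cap S(G')\ne\emptyset$. Each face has finitely many neighbours. They include
$G$ itself and the members of $S(G)$.

Given $X$, let $U_H$, $H\in X_n$, be independent and uniform on $[0,1]$. We couple all
parameters by declaring $H$ black if $U_H\le p$. The indicator $b_p(G)$ that $G$ is
black and its conditional mean $f_p(G)$ are
\begin{align*}
b_p(G)&=\I\{\textstyle\max_{H\in S(G)}U_H\le p\},& f_p(G)&=p^{r(G)},&&\text{if }\dim G\ge n,\\
b_p(G)&=\I\{\textstyle\min_{H\in S(G)}U_H\le p\},& f_p(G)&=1-(1-p)^{r(G)},&&\text{if }\dim G<n.
\end{align*}
Given $X$, the relation $\sim$ is a dependency graph for the processes $p\mapsto b_p(G)$.

Let $V:=(V_0,\dots,V_d)^\top$. This functional extends linearly to the span of the
indicator functions of convex bodies, and
$V_i(\ri P)=(-1)^{\dim P-i}V_i(P)$ for a polytope $P$; see \cite{Gr}. Put
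$a(G):=V(\ri G)$. Euler's relation gives
$\I_{\ri G}=\sum_{F\subset G}(-1)^{\dim G-\dim F}\I_F$, and hence
\begin{align}\label{at}
a_t(G):=V(\ri G\cap W_t)=\sum_{F\subset G}(-1)^{\dim G-\dim F}V(F\cap W_t).
\end{align}
Since $Z_p$ is the disjoint union of the relative interiors of the black faces,
\begin{align}\label{Y}
Y_t(p):=V(Z_p\cap W_t)=\sum_G b_p(G)a_t(G).
\end{align}
By \eqref{at}, the conditional mean of $Y_t(p)$ given $X$ is
\begin{align}\label{M}
M_t(p):=\sum_F c_p(F)V(F\cap W_t),\qquad
c_p(F):=\sum_{G\supset F}(-1)^{\dim G-\dim F}f_p(G).
\end{align}
These identities are exact for every convex window. The weights $c_p$ will replace
the weights $\pm f_p$ of \cite{LO}.

\section{Second order properties of face percolation}\label{seccov}

We measure the size of a face by
$$
v(G):=\lambda(G+B)\qquad\text{or}\qquad v^*(G):=\sum_{F\subset G}v(F).
$$
By the Steiner formula, $v(G)$ is comparable to $\sum_iV_i(G)$, and
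$\operatorname{diam}G\le c\,v(G)$. With $H$ denoting the typical $n$-face, our
moment condition is
\begin{align}\label{mom}\tag{M}
\BE^0_n\bigg(\sum_{G\in\cG(H)}\theta^{r(G)}v(G)\bigg)^2<\infty
\qquad\text{for all }\theta\in(0,1).
\end{align}
We write (M$^*$) for the same condition with $v^*$ in place of $v$. The terms with
$j=0$ in \cite[(5.4)]{LO} already imply (M), even with $\theta=1$.

Let $\kappa_{p,q}(G,G'):=\CV(b_p(G),b_q(G')\mid X)$. This is a continuous function of
$(p,q)$ which vanishes unless $G\sim G'$. It depends only on the {\em type} of the
pair, by which we mean $\dim G$, $\dim G'$, $r(G)$, $r(G')$ and $|S(G)\cap S(G')|$. Define
\begin{align}\label{Gamma}
\Gamma(p,q):=\BE\bigg[\sum_{G:\,s(G)\in[0,1]^d}\ \sum_{G'\sim G}
\kappa_{p,q}(G,G')\,a(G)a(G')^\top\,\bigg|\,\cI\bigg].
\end{align}
This matrix does not depend on $W$, and it is deterministic if $X$ is ergodic.

\begin{theorem}\label{tcov}
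Assume that {\rm(M)} holds and $W$ is a polytope, or that {\rm(M$^*$)} holds and $W$
is any window.
\begin{itemize}
\item[\rm(i)] The sum in \eqref{Gamma} is absolutely integrable, $\Gamma$ has a
continuous version on $(0,1)^2$, and
$$
t^{-1}\CV(Y_t(p),Y_t(q)\mid X)\to\Gamma(p,q)
$$
uniformly on compact subsets of $(0,1)^2$, almost surely and in $L^1$.
\item[\rm(ii)] Let $p\in(0,1)$ and $i,j\in\{0,\dots,d\}$. The limit $\sigma_{i,j}(p)$
exists if and only if
$$
\rho^*_{i,j}(p):=\lim_{t\to\infty}t^{-1}
\CV\bigg(\sum_Fc_p(F)V_i(F\cap W_t),\sum_Fc_p(F)V_j(F\cap W_t)\bigg)
$$
exists, and then $\sigma_{i,j}(p)=\rho^*_{i,j}(p)+\BE\Gamma_{i,j}(p,p)$.
\end{itemize}
\end{theorem}

We prepare the proof by dominating all error terms with stationary random measures.
Under the first hypothesis let $w:=v$ and let $\nu_G$ be Lebesgue measure on $G+B$.
Under the second let $w:=v^*$ and let $\nu_G$ be the sum over $F\subset G$ of the
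Lebesgue measures on $F+B$. In both cases $\nu_G$ has mass $w(G)$, we have
$|a(G)|\le cw(G)$, and
\begin{align}\label{dom}
|a_t(G)|\le c\,\nu_G(W_t+B)\le c\,w(G).
\end{align}
Indeed, the Steiner formula gives $|V(F\cap W_t)|\le c\lambda((F+B)\cap(W_t+B))$.
In the second case \eqref{dom} now follows from \eqref{at}. In the first case
$\ri G\cap W_t$ is the disjoint union of the sets $\ri G\cap\ri U$, where $U$ runs
through the faces of $W_t$. Each of these is empty or equal to $\ri(G\cap U)$, and
$V_i(G\cap U)\le V_i(G\cap W_t)$.

For an integer $K\ge0$, call $G$ {\em $K$-good} if it has at most $K$ neighbours and
$w(G')\le K$ for each of them. Otherwise call it {\em $K$-bad}. Every face is $0$-bad,
and every face is $K$-good for all large $K$. If $G$ is $K$-good, then $r(G)\le K$.
Moreover, all its neighbours lie in $s(G)+c_KB$, because each of them meets some
$H\in S(G)$, and $H$ meets $G$.

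Fix $I:=[\varepsilon,1-\varepsilon]$ with $0<\varepsilon<1/2$, and fix
$\theta\in(\sqrt{1-\varepsilon},1)$. For $p\in I$ we have
$\BV(b_p(G)\mid X)\le(1-\varepsilon)^{r(G)}$, so that
\begin{align}\label{kappa}
|\kappa_{p,q}(G,G')|\le\theta^{r(G)+r(G')},\qquad p,q\in I.
\end{align}
Let $\chi_K(G,G')$ be the indicator that at least one of $G,G'$ is $K$-bad, and put
$$
\xi_K:=\sum_{H\in X_n}\sum_{G,G'\in\cG(H)}\chi_K(G,G')\,\theta^{r(G)+r(G')}w(G')\,\nu_G.
$$
Transporting mass to $s(H)$, we see that $\xi_K$ has intensity
$$
\gamma_n\BE_n^0\sum_{G,G'\in\cG(H)}\chi_K(G,G')\,\theta^{r(G)+r(G')}w(G)w(G').
$$
This is finite by assumption, and it tends to $0$ as $K\to\infty$ by dominated
convergence. As the measures $\xi_K$ decrease, $\bar\xi_K\downarrow0$ almost surely and
in $L^1$. Applying the first bound in \eqref{dom} to $G$ and the second to $G'$ gives
\begin{align}\label{key}
\sum_{H\in X_n}\sum_{G,G'\in\cG(H)}\chi_K(G,G')\,\theta^{r(G)+r(G')}|a_t(G)||a_t(G')|
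\le c\,\xi_K(W_t+B),
\end{align}
with $c$ independent of $K$. This estimate includes the faces that cross $\partial W_t$,
and it is the reason why second moments suffice.

\bigskip
{\em Proof of Theorem \ref{tcov}.} (i) By \eqref{Y},
$$
C_t(p,q):=t^{-1}\CV(Y_t(p),Y_t(q)\mid X)
=t^{-1}\sum_{G\sim G'}\kappa_{p,q}(G,G')a_t(G)a_t(G')^\top.
$$
Define $C_{t,K}$ and $\Gamma_K$ like $C_t$ and $\Gamma$, keeping only the pairs in which
both faces are $K$-good. Such pairs have finitely many types. For a fixed type, compare
$$
\sum a_t(G)a_t(G')^\top\qquad\text{and}\qquad\sum\I\{s(G)\in W_t\}a(G)a(G')^\top,
$$
both sums running over the good pairs of this type. The summands agree unless
$s(G)\in\partial W_t+c_KB$, and each $G$ contributes at most $c_K$ in norm. By the
ergodic theorem and \eqref{erg}, $\sup_{I^2}|C_{t,K}-\Gamma_K|\to0$ almost surely and
in $L^1$. Also, $\Gamma_K$ is continuous.

For the other pairs, \eqref{kappa} and \eqref{key} give
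$\sup_{I^2}|C_t-C_{t,K}|\le ct^{-1}\xi_K(W_t+B)$, which tends to $c\bar\xi_K$.
Finally consider
$$
\xi'_K:=\sum_{G\sim G'}\chi_K(G,G')\,\theta^{r(G)+r(G')}|a(G)||a(G')|\,\delta_{s(G)}.
$$
By mass transport its intensity is at most $c$ times that of $\xi_K$. For $K=0$ this is
the asserted integrability. Moreover $|\Gamma-\Gamma_K|\le\bar\xi'_K\downarrow0$ on $I^2$,
so the uniform limit of the $\Gamma_K$ is a continuous version of $\Gamma$. Now let first
$t$ and then $K$ tend to infinity.

(ii) By \eqref{key} with $K=0$, the vector $Y_t(p)-M_t(p)$ is square integrable. Hence a
component of $Y_t(p)$ is square integrable if and only if that of $M_t(p)$ is. For such
components,
$$
t^{-1}\CV(Y_{t,i}(p),Y_{t,j}(p))=t^{-1}\CV(M_{t,i}(p),M_{t,j}(p))+\BE C_t(p,p)_{i,j}.
$$
The assertion follows from (i) and \eqref{M}.\qed

\begin{corollary}\label{cLO}
Theorem 5.1 of \cite{LO} remains true if its moment condition {\rm(5.4)} is replaced
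by {\rm(M)}.
\end{corollary}
{\em Proof.} Sorting the pairs in \eqref{Gamma} by type identifies $\BE\Gamma_{i,j}(p,p)$
with the sum of the Palm expectations in \cite[(5.5)]{LO}. By \cite[(3.8)]{LO},
\begin{align}\label{Mint}
M_{t,i}(p)=\sum_k(-1)^{i+k}\sum_{G\in X_k}f_p(G)V_i(G\cap W_t)
+\BE[V_i(Z_p\cap\partial W_t)\mid X].
\end{align}
By \cite[(3.9), (5.3)]{LO} the last term has variance $o(t)$. The limits
$\rho^{k,l}_{i,j}(p)$ of \cite[(5.2)]{LO} are the asymptotic covariances of the inner
sums in \eqref{Mint}. Hence $\rho^*_{i,j}(p)=\sum_{k,l}(-1)^{i+j+k+l}\rho^{k,l}_{i,j}(p)$.
The case $p\in\{0,1\}$ is trivial.\qed

\section{Positive definiteness}\label{secpos}

In this section we fix $p\in(0,1)$ and use the orthogonal expansion of Hoeffding
\cite{Ho}. For a finite non-empty $S\subset X_n$ let
$y_S:=\prod_{H\in S}(\I\{U_H\le p\}-p)$. Given $X$, these variables are centred and
orthogonal, with variances $(p(1-p))^{|S|}$. Multiplying out, we obtain
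\begin{align}\label{hoeff}
b_p(G)-f_p(G)=\sum_{\emptyset\ne S\subset S(G)}\beta(G,S)y_S,
\end{align}
where $\beta(G,S):=p^{r(G)-|S|}$ if $\dim G\ge n$, and
$\beta(G,S):=(-1)^{|S|+1}(1-p)^{r(G)-|S|}$ otherwise. For a face $F$ put
\begin{align}\label{h}
h(F,p):=\sum_{G:\,S(G)\supset S(F)}\beta(G,S(F))\,a(G).
\end{align}
If all neighbours of $F$ lie in $W_t$, this is the coefficient of $y_{S(F)}$ in $Y_t(p)$.

\begin{lemma}\label{lspan}
For every face-to-face tessellation the map $F\mapsto S(F)$ is injective, and the vectors
$h(F,p)$ span $\R^{d+1}$.
\end{lemma}
{\em Proof.} If $\dim F>n$, the members of $S(F)$ have empty intersection and convex hull
$F$. Hence
\begin{align}\label{up}
\dim F>n,\quad S(G)\supset S(F)\quad\Longrightarrow\quad G\supset F.
\end{align}
If $\dim F\le n$, then $F=\bigcap S(F)$. For $n<d$ this holds already within the face
lattice of a cell containing $F$. For $n=d$, suppose that the face $F':=\bigcap S(F)$ is
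larger than $F$. Take $x\in\ri F$ and $y\in\ri F'$. For small $\delta>0$ the point
$x-\delta(y-x)$ is outside $F'$ but lies in a cell containing $x$, hence containing $F'$.
This is impossible, as $F'$ is a face of that cell. Therefore
\begin{align}\label{down}
\dim F\le n,\quad\dim G\le n,\quad S(G)\supset S(F)\quad\Longrightarrow\quad G\subset F.
\end{align}
These two implications give injectivity.

Let $z$ be orthogonal to all $h(F,p)$, and note that $\beta(F,S(F))=\pm1$. By \eqref{up} and
downward induction on the dimension, $\langle z,a(F)\rangle=0$ whenever $\dim F>n$.
By \eqref{down} and upward induction, the same holds for all other faces. For $F\in X_k$,
component $k$ of $a(F)$ is positive and all later components vanish. Taking
$k=0,\dots,d$ in turn gives $z=0$.\qed

\bigskip
The lemma and Bessel's inequality yield, in the order of symmetric matrices,
\begin{align}\label{bessel}
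\CV(Y_t(p)\mid X)\ge\sum_F\I\{G\subset W_t\text{ for all }G\sim F\}\,
(p(1-p))^{r(F)}h(F,p)h(F,p)^\top.
\end{align}
The next theorem needs neither (M) nor any condition on the window.

\begin{theorem}\label{tpos}
Let $\Lambda_t$ be the smallest eigenvalue of $\CV(Y_t(p)\mid X)$. Then
$\liminf_{t\to\infty}t^{-1}\Lambda_t>0$ almost surely. Consequently
$$
\liminf_{t\to\infty}\ \inf_{|z|=1}t^{-1}\BV\langle z,Y_t(p)\rangle>0,
$$
where infinite variances are allowed. Under {\rm(M)} the matrix $\Gamma(p,p)$ is almost
surely positive definite.
\end{theorem}
{\em Proof.} Define good faces with $w=v$, and put
$$
\pi_K:=\sum_{F\ K\text{-good}}(p(1-p))^{r(F)}h(F,p)h(F,p)^\top\delta_{s(F)}.
$$
The summands have norm at most $c_K$, so \eqref{erg} applies. Together with \eqref{bessel}
it shows that $\liminf t^{-1}\Lambda_t$ is at least the smallest eigenvalue of $\bar\pi_K$,
for every $K$.

Let $E\in\cI$ be the event that all $\bar\pi_K$ are singular. Their kernels decrease with
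$K$. So on $E$ we can choose an $\cI$-measurable unit vector $z$ in all of them, for example
by normalizing the first non-zero projection of a standard basis vector onto their
intersection. The stationary random measure $\I_E\,z^\top\pi_Kz$ has intensity
$\BE[\I_E\,z^\top\bar\pi_Kz]=0$ and therefore vanishes. Thus, almost surely on $E$, the vector
$z$ is orthogonal to all $h(F,p)$. Lemma \ref{lspan} gives $\BP(E)=0$, which proves the first
assertion. The second follows from $\BV\langle z,Y_t(p)\rangle\ge\BE\Lambda_t$ and Fatou's
lemma, and the third from Theorem \ref{tcov}.\qed

\bigskip
In the normal case the expansion also gives a formula in terms of single typical faces.
It extends \cite[Proposition 5.3]{LO}. Let $V_{i,l}(F)$ be the sum of $V_i$ over the $l$-faces
of $F$, and let
$$
\tau^{k,l}_{i,j}:=\lim_{t\to\infty}t^{-1}
\CV\bigg(\sum_{F\in X_k}V_i(F\cap W_t),\sum_{F\in X_l}V_j(F\cap W_t)\bigg).
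$$

\begin{corollary}\label{cnormal}
Consider cell percolation on a normal tessellation and any window. Assume that all $V_{i,l}$
are square integrable for the typical cell and that the limits $\tau^{k,l}_{i,j}$ exist. Then
$$
\sigma_{i,j}(p)=\sum_{k,l=0}^d(-1)^{k+l}p^{2d-k-l+2}\tau_{i,j}^{k,l}
+\sum_{k=0}^d(p(1-p))^{d-k+1}\gamma_k\BE_k^0[h_i(F,p)h_j(F,p)],
$$
where $h_i(F,p)=(-1)^{d-k}\sum_{l=i}^k(-1)^{l-i}(1-p)^{k-l}V_{i,l}(F)$ for $F\in X_k$.
\end{corollary}
{\em Proof.} By normality, $G\mapsto S(G)$ maps the faces containing a $k$-face $F$
bijectively onto the non-empty subsets of the $(d-k+1)$-element set $S(F)$. In particular
each face lies in at most $2^{d+1}$ faces, so (M$^*$) holds. The binomial theorem gives
$c_p(F)=(-1)^{d-k}p^{d-k+1}$, which accounts for the first sum. By \eqref{hoeff},
$$
\kappa_{p,p}(G,G')=\sum_{F\supset G\cup G'}(p(1-p))^{r(F)}\beta(G,S(F))\beta(G',S(F)).
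$$
Insert this into $\BE\Gamma(p,p)$ and transport mass from $s(G)$ to $s(F)$ to get the
second sum.\qed

\section{A functional central limit theorem}\label{secclt}

As before, let $I=[\varepsilon,1-\varepsilon]$ with $0<\varepsilon<1/2$. We write $D(I)$ for
the Skorokhod space of $\R^{d+1}$-valued functions on $I$.

\begin{theorem}\label{tclt}
Let the assumptions of Theorem \ref{tcov} hold. For almost every realization of $X$, the
conditional law of $t^{-1/2}(Y_t-M_t)$ converges weakly in $D(I)$ to the law of a continuous
centred Gaussian process with covariance function $\Gamma$.
\end{theorem}
{\em Proof.} Fix a realization for which the countably many almost sure limits in Section
\ref{seccov} hold. All expectations in this proof refer to the variables $U_H$.

Let $p_1,\dots,p_m\in I$ and $z_1,\dots,z_m\in\R^{d+1}$. Then
$$
\sum_l\langle z_l,Y_t(p_l)-M_t(p_l)\rangle
=\sum_G\sum_l\langle z_l,a_t(G)\rangle(b_{p_l}(G)-f_{p_l}(G)).
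$$
The $K$-good faces contribute $O(t)$ bounded summands, with a dependency graph of degree at
most $K$. By Lemma \ref{ldep} their sum, divided by $\sqrt t$, is asymptotically normal with
variance $\sum_{l,l'}z_l^\top\Gamma_K(p_l,p_{l'})z_{l'}$. By \eqref{kappa} and \eqref{key} the sum
over the $K$-bad faces has variance at most $c\,\xi_K(W_t+B)$. Since $\bar\xi_K\to0$ and
$\Gamma_K\to\Gamma$, the finite-dimensional distributions converge as claimed.

It remains to prove $C$-tightness, that is, tightness with only continuous limit points.
We may treat each component $i$ separately, and also the faces with $\dim G<n$ and those with
$\dim G\ge n$. The substitution $(U_H,p)\mapsto(1-U_H,1-p)$ brings the second class into the
same form as the first, up to the values at jump times. It is therefore enough to consider
$$
y_t(p):=\sum_G\alpha_G\big(\I\{T_G>p\}-(1-p)^{r(G)}\big),\qquad T_G:=\min_{H\in S(G)}U_H,
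$$
where $\alpha_G:=t^{-1/2}a_{t,i}(G)$ for faces in the class and $\alpha_G:=0$ otherwise. Put
$A_H:=\sum_{G\in\cG(H)}\theta^{r(G)}|\alpha_G|$. By \eqref{key} with $K=0$, the sum
$\sum_HA_H^2$ stays bounded as $t\to\infty$. So does the variance of $y_t(\varepsilon)$.

The processes
$$
m_H(p):=\I\{U_H\le p\}-\int_0^p\frac{\I\{U_H>u\}}{1-u}\,\dd u
$$
are orthogonal martingales in their joint natural filtration, and $\langle m_H\rangle$ is the
integral on the right. Almost surely $T_G$ is attained by exactly one $U_H$. Using also
$\frac{\dd}{\dd u}(1-u)^r=-r(1-u)^{r-1}$, we get
$$
y_t(p)=y_t(\varepsilon)-N_t(p)-\int_\varepsilon^pD_t(u)\,\dd u,
$$
where
\begin{align*}
N_t(p)&:=\sum_H\int_{(\varepsilon,p]}\ \sum_{G\in\cG(H)}\alpha_G\I\{T_G\ge u\}\,\dd m_H(u),\\
D_t(u)&:=\frac1{1-u}\sum_G\alpha_G\,r(G)\big(\I\{T_G>u\}-(1-u)^{r(G)}\big).
\end{align*}

Since $r(1-\varepsilon)^{r/2}\le c\theta^r$, and only neighbours are correlated, we have
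$\BE D_t(u)^2\le c\sum_HA_H^2$ on $I$. By the Cauchy--Schwarz inequality, the integral of $D_t$
is H\"older continuous of order $1/2$ with a constant that is bounded in $L^2$. Hence it is
$C$-tight.

The integrand of $\dd m_H$ is bounded in modulus by
$$
J_H:=\sum_{G\in\cG(H)}|\alpha_G|\I\{T_G>\varepsilon\},
$$
and $\BE J_H^2\le A_H^2$ by Minkowski's inequality. Thus $\langle N_t\rangle$ is Lipschitz with
constant $\varepsilon^{-1}\sum_HJ_H^2$, which is bounded in $L^1$. So $\langle N_t\rangle$ is
$C$-tight. The jumps of $N_t$ are at most $\max_HJ_H$ in size. If $\cG(H)$ contains a $K$-good
face, then $J_H\le c_Kt^{-1/2}$. Applying \eqref{key} to the other $H$, we obtain
$$
\BE\max_HJ_H^2\le c_Kt^{-1}+ct^{-1}\xi_K(W_t+B).
$$
Letting first $t$ and then $K$ tend to infinity shows that the largest jump tends to $0$ in
probability. Square integrable martingales starting at $0$ are tight if their predictable
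quadratic variations are $C$-tight, and they are then $C$-tight if their largest jump tends to
$0$ in probability \cite[Theorem VI.4.13, Proposition VI.3.26]{JS}. This completes the proof.\qed

\begin{corollary}\label{cann}
Assume in addition that $X$ is ergodic and that $t^{-1/2}(M_t-\BE M_t)$ converges in distribution
to a continuous process on $I$. Then $t^{-1/2}(Y_t-\BE Y_t)$ converges in distribution to the sum
of this process and an independent centred Gaussian process with covariance $\Gamma$.
The analogous statement holds for a single component at a single $p$.
\end{corollary}
{\em Proof.} The process $M_t$ is a function of $X$, and the conditional law in Theorem
\ref{tclt} has a deterministic limit. Hence the two parts converge jointly to independent
limits.\qed

\section{On the assumptions}\label{secsharp}

\subsection{The moment condition}

\begin{theorem}\label{tnec}
Assume one of the following:
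\begin{itemize}
\item[\rm(a)] $n=d$ and $X$ is normal;
\item[\rm(b)] $n=0$ and all cells are simplices;
\item[\rm(c)] $d=2$ and $n$ is arbitrary;
\item[\rm(d)] $n=d=3$.
\end{itemize}
Then {\rm(M)} and {\rm(M$^*$)} are equivalent, and they hold if and only if, for some window,
\begin{align}\label{finite}
\liminf_{t\to\infty}t^{-1}\BE\operatorname{tr}\CV(Y_t(p)\mid X)<\infty
\qquad\text{for all }p\in(0,1).
\end{align}
In particular they hold whenever all $\sigma_{i,i}(p)$ exist and are finite.
\end{theorem}
{\em Proof.} Clearly (M$^*$) implies (M), and (M) implies \eqref{finite} by Theorem \ref{tcov}.
Assume \eqref{finite}. Keeping only the $n$-faces in \eqref{bessel} and using Campbell's theorem,
we get
\begin{multline*}
t^{-1}\BE\operatorname{tr}\CV(Y_t(p)\mid X)\\
\ge p(1-p)\gamma_n\BE^0_n\big[|h(H,p)|^2\,t^{-1}
\lambda\{x:G+x\subset W_t\text{ for all }G\in\cG(H)\}\big].
\end{multline*}
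By Fatou's lemma, the variables
\begin{align}\label{hH}
h_i(H,p)=\sum_{G\in\cG(H)}(-1)^{\dim G-i}x_G^{\,r(G)-1}V_i(G)
\end{align}
belong to $L^2:=L^2(\BP_n^0)$ for all $i$ and $p$. Here $x_G=p$ if $\dim G\ge n$, and
$x_G=x:=1-p$ otherwise. We deduce (M$^*$) from this.

In cases (a) and (b), $r(G)$ equals $d-\dim G+1$ and $\dim G+1$, respectively. So \eqref{hH} is a
polynomial in $x$ or $p$ whose coefficients are, up to sign, the sums
$\sum_{G\in\cG(H)\cap X_k}V_i(G)$. By interpolation these sums belong to $L^2$. In case (a) each
face lies in at most $2^{d+1}$ faces, and in case (b) each face has at most $2^{d+1}$ faces.
This gives (M$^*$).

Let $n=d=2$, and let $H$ have $f$ edges. Each vertex lies in at least three cells, so
$$
h_2=V_2(H),\qquad h_1=(2x-1)V_1(H),\qquad h_0\le1-x(1-x)f.
$$
Hence $V_2(H)$, $V_1(H)$ and $f$ belong to $L^2$, which gives (M$^*$).

Let $d=2$ and $n\in\{0,1\}$. Write $\ell$ for the total length of the edges in $\cG(H)$, and
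$g_i(p):=\sum_Cp^{r(C)-1}V_i(C)$, the sum running over the cells in $\cG(H)$. Then $h_2=g_2(p)$ and
$h_1=p^{1-n}\ell-g_1(p)$. Since $r(C)\ge3$, we have $g_1(p/2)\le g_1(p)/4$, whence
$$
2^{1-n}h_1(H,p/2)-h_1(H,p)\ge g_1(p)/2.
$$
Thus $g_1(p)$, $g_2(p)$ and $\ell$ belong to $L^2$ for all $p$. If $n=1$, then $|\cG(H)|=5$. If
$n=0$ and $H$ has degree $f$, then $|\cG(H)|=2f+1$ and $h_0\le1-p(1-p)f$, so $f\in L^2$. Finally
$v^*(C)\le(2r(C)+1)v(C)$, and the factor $2r(C)+1$ is absorbed by increasing $\theta$.
Again (M$^*$) follows.

Let $n=d=3$, and let $H$ have $f$ facets and total edge length $\ell$. It has at most $3f$ edges
$e$, each with $r(e)\ge3$. Therefore $h_3=V_3(H)$, $h_2=(2x-1)V_2(H)$ and
$$
h_1=V_1(H)-x\ell+\sum_ex^{r(e)-1}V_1(e),\qquad h_0\ge-1+x(1-3x)f.
$$
The value of $h_1$ at $x=1/8$ exceeds its value at $x=1/4$ by at least $\ell/16$. Hence $\ell$, $f$
and all $V_i(H)$ belong to $L^2$. By Euler's relation, $\sum_{G\subset H}v^*(G)$ is bounded by a
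constant multiple of their sum.\qed

\subsection{The boundary condition}

We now show that \cite[(5.3)]{LO} cannot simply be deleted from \cite[Theorem 5.1]{LO}. The change
of weights in Theorem \ref{tcov} is thus essential.

Let $A$ be the $\Z^2$-periodic tessellation of the plane whose vertices are the translates of
$(0,0)$, $(0,\frac12)$ and $(\frac12,\frac12)$. Its edges are the horizontal segments between
consecutive vertices, together with the translates of the segments joining the origin to
$$
(-\tfrac12,\tfrac12),\quad(0,\tfrac12),\quad(\tfrac12,\tfrac12),\quad(0,-\tfrac12),\quad
(\tfrac12,-\tfrac12).
$$
The cells are triangles and trapezoids, and $A$ is face-to-face. Let $X:=A+\zeta$, with
$\zeta=(\zeta_1,\zeta_2)$ uniform on $[0,1)^2$. Then $X$ is stationary and ergodic, and it satisfies
\cite[(5.4)]{LO}. Let the window $W$ be a triangle with a horizontal bottom side of length $\ell$
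at height $-y_0$, and with two other sides of irrational slope.

\begin{proposition}\label{pcounter}
For cell percolation on this tessellation, all limits $\rho^{k,l}_{i,j}(p)$ and $\sigma_{i,j}(p)$
exist. With $x:=1-p$, the variance $\sigma_{0,0}(p)$ exceeds the value given by
{\rm\cite[(5.5)]{LO}} by
$$
\tfrac14\ell^2px^3(1-x^2)(1-x^3)>0.
$$
\end{proposition}
{\em Proof.} We use the Fourier method for lattice points in a randomly shifted set \cite{Ke}.
Put $L:=\sqrt t\ge1$ and $\psi(u):=\frac12-(u-\lfloor u\rfloor)$. Let $C$ be a point, a segment or a
convex polygon, with highest point at height $g(C)$. Let $N_t(C)$ be the number of $z\in\Z^2$ such
that $C+z+\zeta$ meets $W_t$. We claim that
\begin{align}\label{saw}
L^{-1}(N_t(C)-\BE N_t(C))-\ell\,\psi(\zeta_2+Ly_0+g(C))\to0\quad\text{in }L^2.
\end{align}
As a function of $\zeta$, the count $N_t(C)$ is the periodization of the indicator of the polygon
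$P:=W_t+(-C)$. By the divergence theorem, its Fourier coefficient at $m\in\Z^2\setminus\{0\}$ is
$$
\frac{\mathrm i}{2\pi|m|^2}\sum_e\langle m,u_e\rangle\int_e\mathrm e^{-2\pi\mathrm i\langle m,y\rangle}\dd y,
$$
where $e$ runs through the edges of $P$ and $u_e$ is the outer unit normal. If $e$ has unit direction
$\tau$, its term, divided by $L$, is at most $c|m|^{-1}\min(1,|\langle m,\tau\rangle|^{-1})$ in modulus.
This bound is square summable over $m$, with a sum bounded uniformly in $\tau$. To see this, split the
plane into strips of width one orthogonal to $\tau$.

All edges of $P$ have bounded length, except for three that are parallel to the sides of $W$.
So for fixed $m$ each term is $O(1)$, unless $m=(0,k)$ and $e$ is the bottom edge. That term equals
$$
(L\ell+O(1))\,\frac{\mathrm e^{2\pi\mathrm ik(Ly_0+g(C))}}{2\pi\mathrm ik}.
$$
Since $\psi$ has Fourier coefficients $1/(2\pi\mathrm ik)$, Parseval's identity and dominated convergence
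prove \eqref{saw}. The argument also bounds the $L^2$-norm in \eqref{saw} uniformly over points and
segments of bounded length.

For a face $G$ of $A$, the sum $\sum_zV_i((G+z+\zeta)\cap W_t)$ equals $N_t(G)$ if $i=0$. For $i=1,2$
it is, by Crofton's formula, an integral of $N_t(C)$ with respect to a finite measure on chords or points
$C$ of $G$. Hence every sum of $V_i(F\cap W_t)$ with periodic weights, centred and divided by $L$, differs
by $o(1)$ in $L^2$ from a fixed periodic function of $\zeta_2+Ly_0$. As $\zeta_2+Ly_0$ is uniform modulo
one, all the limits $\rho^{k,l}_{i,j}$ and $\rho^*_{i,j}$ exist. By Theorem \ref{tcov}, so does $\sigma_{i,j}$.

Now let $i=0$. Up to translation, the faces of $A$ with integer $g$ are one vertex of degree $7$, three
edges and two cells. The remaining ones are two vertices of degrees $4$ and $5$, five edges and three cells.
Let $\alpha$ and $\beta$ be the total weights of these two groups. We have $\int_0^1\psi^2=1/12$ and
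$\int_0^1\psi(u)\psi(u+\frac12)\,\dd u=-1/24$. So by \eqref{saw} the asymptotic variance of the weighted
sum is
$$
\tfrac1{12}\ell^2\big((\alpha+\beta)^2-3\alpha\beta\big).
$$
The formula of \cite{LO} uses the weights $(-1)^{\dim G}f_p(G)$, which give
$$
\alpha=-x^7+3x^2-2x,\qquad\beta=-x^5-x^4+5x^2-3x.
$$
The weights $c_p$ are $p$ for a cell, $-p^2$ for an edge and $1-x^r-rpx$ for a vertex of degree $r$.
They give $\alpha^*=\alpha-px$ and $\beta^*=\beta+px$. The term $\BE\Gamma_{0,0}(p,p)$ is common to both
formulae. Hence the difference is
$$
\tfrac14\ell^2(\alpha\beta-\alpha^*\beta^*)=\tfrac14\ell^2px(\beta-\alpha+px)
=\tfrac14\ell^2px^3(1-x^2)(1-x^3).\eqno\qed
$$

\section{Poisson Voronoi, Delaunay and line tessellations}\label{secpoisson}

We first consider the Voronoi and Delaunay tessellations of a stationary Poisson process $\eta$.
Both are ergodic. Our treatment of $M_t$ follows the familiar approximation by finitely dependent fields,
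as for instance in \cite{EVW}.

\begin{theorem}\label{tPV}
Let $X$ be a Poisson Voronoi or Poisson Delaunay tessellation, and let $n$ and $W$ be arbitrary.
Then {\rm(M$^*$)} holds. For every $p\in(0,1)$ the limits $\sigma_{i,j}(p)$ exist, do not depend on $W$,
and form a positive definite matrix. The process $t^{-1/2}(Y_t-\BE Y_t)$ converges in distribution in
$D(I)$ to a continuous centred Gaussian process.
\end{theorem}
{\em Proof.} Let $E_R$ be the events of Lemma \ref{lloc}, and let $R^*$ be the first $R$ for which $E_R$
occurs. By that lemma and the Cauchy--Schwarz inequality, $\Xi:=R^*+\eta(11R^*B)$ has moments of all orders.
Put $Q:=[0,1)^d$ and define $\xi_0$ with $w=v^*$. If a triple $(H,G,G')$ contributes to $\xi_0(Q)$, then $G$
meets $R^*B$, so $H$ meets $3R^*B$ and $G'$ meets $5R^*B$. Hence $\xi_0(Q)$ is bounded by a polynomial in $\Xi$.
Thus $\xi_0$ has finite intensity for every $\theta$, which is (M$^*$).

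By additivity, $M_t(p)=\sum_{z\in\Z^d}\phi_{z,t}(p)$, where
$$
\phi_{z,t}(p):=\sum_Fc_p(F)V(F\cap W_t\cap(Q+z)).
$$
Let $\phi_z$ stand for a component of $\phi_{z,t}(p)$ or of its derivative in $p$. The following bounds are
uniform in $z$, $t$ and $p$. The variable $\phi_z$ is determined by the cells meeting the closure of $Q+z$.
If these have $N$ faces in total, then $|c_p(F)|\le N$ and $|\partial_pc_p(F)|\le N^2$ for the relevant $F$.
Also $\I_Q$ is a signed sum of $2^d$ indicators of faces of the closed cube. Therefore $|\phi_z|\le cN^3$, and
$\phi_z$ has bounded moments of all orders.

Put $\phi_z^R:=\BE[\phi_z\mid\eta\cap(z+11RB)]$. On the shifted event $E_R$, the variable $\phi_z$ is a function
of the conditioning variable. Hence
$$
\|\phi_z-\phi_z^R\|_2\le\|\phi_z\|_4\,\BP(E_R^c)^{1/4}\le c\,\mathrm e^{-R/c}.
$$
The field $z\mapsto\phi_z^{R+1}-\phi_z^R$ has range of dependence $22(R+1)$. Telescoping, we obtain for every
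finite $J\subset\Z^d$
\begin{align}\label{tele}
\BV\sum_{z\in J}(\phi_z-\phi_z^R)\le c|J|\bigg(\sum_{j\ge R}j^{d/2}\mathrm e^{-j/c}\bigg)^2,
\qquad\BV\sum_{z\in J}\phi_z\le c|J|.
\end{align}
The second bound shows that the $o(t)$ cubes meeting $\partial W_t$ are negligible. On the cubes inside $W_t$,
the variables $\phi_{z,t}(p)$ coincide with a stationary field that depends neither on $t$ nor on $W$.
For its finitely dependent approximations, the covariances of the sums, divided by $t$, converge to limits
independent of $W$, and Lemma \ref{ldep} gives joint asymptotic normality for finitely many $p$. By the first
bound in \eqref{tele}, both statements carry over to $M_t$.

Applied to the derivatives, \eqref{tele} gives $\BV(M_{t,i}(p)-M_{t,i}(q))\le ct|p-q|^2$. So
$t^{-1/2}(M_t-\BE M_t)$ is tight in the space of continuous functions, by Kolmogorov's criterion. Now apply
Theorems \ref{tcov} and \ref{tpos} and Corollary \ref{cann}.\qed

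\bigskip
Our last example shows that $\sigma_{0,0}(p)$ can exist although the limits \cite[(5.2)]{LO} do not.

\begin{example}\rm
Consider cell percolation on a stationary isotropic Poisson line tessellation, which is ergodic. The area,
perimeter and number of sides of the typical cell are square integrable \cite{Mi}, so (M$^*$) holds.
Let $L_t$ be the number of lines hitting $W_t$, and $P_t$ the number of their intersection points in $W_t$.
Almost surely $W_t$ meets $P_t$ vertices, $L_t+2P_t$ edges and $1+L_t+P_t$ cells. Their weights $c_p$ are
$-2p^2+4p^3-p^4$, $-p^2$ and $p$. Hence
$$
M_{t,0}(p)=p+p(1-p)L_t+p(1-p)(1-3p+p^2)P_t.
$$
Here $\BV L_t=O(t^{1/2})$. By the Mecke formula,
$\BV P_t=\BE P_t+c\int V_1(E\cap W_t)^2\,\dd E$, where the integral is over lines. This is of order $t^{3/2}$;
see also \cite{HSS06}. So $t^{-1}\BV V_0(Z_p\cap W_t)\to\infty$ for every $p\in(0,1)$ except
$$
p_0=(3-\sqrt5)/2,
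$$
the non-trivial zero of the mean Euler characteristic \cite[Corollary 4.6]{LO}. At $p_0$ we have
$\rho^*_{0,0}(p_0)=0$ and $\sigma_{0,0}(p_0)=\Gamma_{0,0}(p_0,p_0)\in(0,\infty)$. By Corollary \ref{cann}, the Euler
characteristic at $p_0$ is asymptotically normal on the scale $\sqrt t$.
\end{example}

\appendix
\section{Appendix}

Let $X$ be the Voronoi or the Delaunay tessellation of $\eta$. For an integer $R\ge d+1$, let $E_R$ be the event
that every open ball of radius $R$ with centre in $10RB$ contains a point of $\eta$. This event is determined by
$\eta\cap11RB$.

\begin{lemma}\label{lloc}
We have $\BP(E_R^c)\le c\,\mathrm e^{-R/c}$. On $E_R$, the cells meeting $5RB$ have diameter at most $2R$, are
determined by $\eta\cap11RB$, and have at most $c\,\eta(11RB)^{d+1}$ faces in total.
\end{lemma}
{\em Proof.} If $E_R$ fails, one of a fixed family of balls of radius $R/2$ is empty, and the size of this family
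does not depend on $R$. This gives the probability bound.

Assume that $E_R$ occurs. A Voronoi cell meeting $5RB$ has its nucleus in $6RB$. By convexity it lies within distance
$R$ of the nucleus, since a point of the cell at distance exactly $R$ would be the centre of an empty ball of radius
$R$. So the cell lies in $7RB$, and the nearest points of $\eta$ to any point of $7RB$ lie in $8RB$.

A Delaunay cell meeting $5RB$ has circumradius less than $R$. Otherwise its empty circumball would contain an empty
ball of radius $R$ with centre in $6RB$. So its circumball lies in $7RB$.

These statements hold for every configuration that agrees with $\eta$ on $11RB$, so the cells in question are the same
for all of them. Each of their faces is specified by at most $d+1$ points of $\eta\cap11RB$.\qed

\end{document}
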